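\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[The sharp gap condition for parabolic multi-phase problems]{The sharp gap condition for energy estimates in parabolic multi-phase problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35K55; Secondary 35B45, 35K65, 35K67, 35D30}
\keywords{Parabolic multi-phase systems, energy estimates, energy identity, gap condition}

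\begin{abstract}
We determine all exponents for which the Caccioppoli inequality holds for finite energy weak solutions of parabolic multi-phase systems with H\"older continuous coefficients. For double phase growth with a coefficient in $C^{\alpha,\alpha/2}$, the condition is $q\le p+\alpha$ if $p\le n$, and
$$\frac{\alpha(p-1)}{q-p}+\frac{2n}{q-\alpha}\ge n+1$$
if $p>n$. The second range goes beyond the known parabolic ranges and stops strictly before the elliptic threshold. Outside these ranges the inequality fails even for bounded scalar solutions. With several phases, the condition cannot be checked one phase at a time.
\end{abstract}
\maketitle

\section{\bf Introduction}

We study energy estimates for parabolic multi-phase problems with the model equation
\begin{equation}\label{model}
\begin{gathered}
u_t-\dv\mathcal A_0(z,\nabla u)=-\dv\mathcal A_0(z,F)\quad\text{in }\Omega_T,\\
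\mathcal A_0(z,\xi):=|\xi|^{p-2}\xi+\sum_{i=1}^m a_i(z)|\xi|^{p_i-2}\xi .
\end{gathered}
\end{equation}
Here $\Omega\subset\mr^n$, $n\ge2$, is bounded and open, $\Omega_T=\Omega\times(0,T)$, $z=(x,t)$, $m\ge1$ and $1<p<p_i<\infty$.

The energy estimate, or Caccioppoli inequality, is the first step of the regularity theory. Formally one obtains it by testing the equation with the solution. A solution which merely has finite energy is not an admissible test function, and this step has to be justified under a gap condition on the exponents. Our aim is to find the exact condition.

Set
$$H(z,s):=s^p+\sum_{i=1}^m a_i(z)s^{p_i},\qquad \bar p:=\max_i p_i .$$
We consider the system
\begin{equation}\label{system}
u_t-\dv\mathcal A(z,u,\nabla u)=-\dv\mathcal B(z,F)\quad\text{in }\Omega_T
\end{equation}
for $u:\Omega_T\to\mr^N$, where $H(\cdot,|F|)\in L^1(\Omega_T)$. The fields $\mathcal A$ and $\mathcal B$ are Carath\'eodory maps with values in $\mr^{Nn}$ such that, for some $0<\nu\le L$,
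\begin{equation}\label{growth}
\mathcal A(z,v,\xi)\cdot\xi\ge\nu H(z,|\xi|),\qquad
\max\{|\mathcal A(z,v,\xi)|,|\mathcal B(z,\xi)|\}\,|\xi|\le LH(z,|\xi|).
\end{equation}
The coefficients $a_i$ are nonnegative and bounded, and for some $\alpha_i\in(0,1]$ they satisfy
\begin{equation}\label{holder}
|a_i(x_1,t_1)-a_i(x_2,t_2)|\le[a_i]_{\alpha_i}\big(|x_1-x_2|+|t_1-t_2|^{1/2}\big)^{\alpha_i}.
\end{equation}
We work in the natural energy class, as in \cite{KOS}.

\begin{definition}\label{def}
A \emph{weak solution} of \eqref{system} is a map
$$u\in C(0,T;L^2(\Omega,\mr^N))\cap L^1(0,T;W^{1,1}(\Omega,\mr^N))$$
with $H(\cdot,|u|)+H(\cdot,|\nabla u|)\in L^1(\Omega_T)$ which satisfies \eqref{system} in the sense of distributions.
\end{definition}

We recall what is known for double phase growth $s^p+a\,s^q$, where $a$ has H\"older exponent $\alpha$. In the elliptic case, the question is tied to the density of smooth functions. After the examples in \cite{Zhikov,ELM,FMM}, Balci--Diening--Surnachev \cite{BDS} showed that density can fail whenever
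\begin{equation}\label{elliptic}
q>p+\alpha\max\Big\{1,\frac{p-1}{n-1}\Big\}.
\end{equation}
Bul\'i\v cek--Gwiazda--Skrzeczkowski \cite{BGS22} proved density for $q\le p+\alpha\max\{1,p/n\}$, and H\"ast\"o--Ok \cite{HO} recently proved it in the whole range complementary to \eqref{elliptic}.

For parabolic systems with $p\ge2$, Kim--Kinnunen--S\"arki\"o \cite{KKS} obtained the energy estimate by Lipschitz truncation when $q\le p+\frac{2\alpha}{n+2}$. Kim--Oh--Sen \cite{KOS} extended it to $m=2$, with the same bound on each phase. For the scalar Cauchy--Dirichlet problem, Bul\'i\v cek--Gwiazda--Skrzeczkowski \cite{BGS21} proved the energy equality for $q\le p+\alpha$, with no regularity of $a$ in time; see also the earlier work \cite{CGZ}. Kim--Kim--Oh \cite{KKO} constructed smooth approximations in energy for $q\le p+\frac{p\alpha}{n+2}$, and for $q\le p+\alpha\max\{1,\frac p{n+2}\}$ if the function is bounded. Other gap conditions have been treated under a priori assumptions on the solution, such as boundedness or H\"older continuity \cite{KO,SS,Oh}. It is noted in \cite{Oh} that the energy estimates in the natural class need a separate justification in such wider ranges.

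The answer depends on two numbers,
$$\kappa:=\max_i\frac{p_i-p}{\alpha_i},\qquad \gamma:=\max_i\,(p_i-\alpha_i).$$
Note that $\kappa>1$ if and only if $\gamma>p$. The gap condition is
\begin{equation}\label{gap}
\kappa\le1,\qquad\text{or}\qquad p>n\ \text{ and }\ \frac{p-1}{\kappa}+\frac{2n}{\gamma}\ge n+1 .
\end{equation}
We write $U_{R,S}(z_0):=B_R(x_0)\times(t_0-S,t_0+S)$, and $(u)_U$ denotes the mean of $u$ over $U$. Our first result is the following.

\begin{theorem}\label{main}
Assume \eqref{growth}, \eqref{holder} and \eqref{gap}, and let $u$ be a weak solution of \eqref{system}. Then, for all $u_0\in\mr^N$ and $\varphi\in C_0^\infty(\Omega_T)$,
\begin{equation}\label{identity}
\frac12\iint_{\Omega_T}|u-u_0|^2\varphi_t\,dz=\iint_{\Omega_T}\big(\mathcal A(z,u,\nabla u)-\mathcal B(z,F)\big)\cdot\nabla\big(\varphi(u-u_0)\big)\,dz .
\end{equation}
Moreover, let $U_j:=U_{R_j,S_j}(z_0)$, where $U_2\subset\Omega_T$, $R_2/2\le R_1<R_2$ and $S_2/4\le S_1<S_2$. Then
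\begin{equation}\label{cacc}
\begin{aligned}
&\sup_{|t-t_0|<S_1}\fint_{B_{R_1}(x_0)}\frac{|u-(u)_{U_1}|^2}{S_1}\,dx+\fint_{U_1}H(z,|\nabla u|)\,dz\\
&\qquad\le c\fint_{U_2}\bigg[H\Big(z,\frac{|u-(u)_{U_2}|}{R_2-R_1}\Big)+\frac{|u-(u)_{U_2}|^2}{S_2-S_1}+H(z,|F|)\bigg]dz
\end{aligned}
\end{equation}
with $c=c(n,p,\bar p,\nu,L)$. If $\kappa\le1$, it suffices that the $a_i$ are measurable and satisfy \eqref{holder} for $t_1=t_2$.
\end{theorem}

The second result shows that \eqref{gap} is also necessary. In it we fix $N=1$, $\Omega_T=U_2=B_2\times(0,8)$ and $U_1=B_1\times(3,5)$.

\begin{theorem}\label{sharp}
\textup{(i)} Suppose that \eqref{gap} fails, and let $K>0$. Then there are coefficients satisfying \eqref{holder} with $0\le a_i\le1$ and $[a_i]_{\alpha_i}\le10$, a field $F$ with $H(\cdot,|F|)\in L^1(\Omega_T)$, and a bounded weak solution of \eqref{model} for which \eqref{cacc} is false with $c=K$. If $K$ is large, this solution also violates \eqref{identity}.

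\textup{(ii)} If $\kappa>1$, the same holds with continuous coefficients which satisfy \eqref{holder} for $t_1=t_2$.
\end{theorem}

\begin{remark}
The theorem of \cite{KOS} is the case $m=2$, $p\ge2$, $\kappa\le\frac2{n+2}$ of \eqref{cacc}. Now let $m=1$, $(p_1,\alpha_1)=(q,\alpha)$ and $p>n$. The function $q\mapsto\frac{\alpha(p-1)}{q-p}+\frac{2n}{q-\alpha}$ is decreasing, and it equals $n+1+\frac{(p-n)(p-2)}p$ at $q=p+\alpha$. Hence \eqref{gap} reads $q\le q_*$, where
$$p+\alpha\max\Big\{1,\frac{p-1}{n+1}\Big\}<q_*<p+\alpha\,\frac{p-1}{n-1}.$$
Thus $q_*$ lies strictly above the bounds of \cite{KKS,BGS21,KKO} and strictly below the elliptic threshold. For $n=2$, $p=4$ and $\alpha=1$, these three bounds are $4.5$, $5$ and $5$, the elliptic threshold is $7$, and $q_*=(11+2\sqrt7)/3\approx5.43$.
\end{remark}

\begin{remark}
The maxima defining $\kappa$ and $\gamma$ may be attained by different phases. Take $n=2$, $p=4$, $(p_1,\alpha_1)=(4.29,\,0.2)$ and $(p_2,\alpha_2)=(5.4,\,1)$. Then $\frac{p-1}\kappa+\frac{2n}\gamma$ exceeds $3.04$ for each phase alone, but it is less than $2.98$ for the two together. The energy estimate therefore holds for both double phase problems and fails for the problem containing both phases.
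\end{remark}

\begin{remark}
Theorem \ref{sharp} concerns the inequality with a right-hand side $F$. We make no claim of optimality in the subclass $F=0$.
\end{remark}

The case $\kappa\le1$ of Theorem \ref{main} is obtained by applying the argument of \cite{BGS21} to each component, and we include it for completeness. For $\kappa>1$ we use the flattening method of H\"ast\"o--Ok \cite{HO}, who follow ideas of Giacomini--Trebeschi \cite{GT}: one removes from the range of a function the values it takes where its gradient is large. In our setting these values change with time. We choose them separately in each cell of a space-time grid, and we control the resulting error by convexity in a time-discrete form of the equation. The shape of the cells produces the term $2n/\gamma$.

Section \ref{sec:pre} contains auxiliary lemmas. The test functions are constructed in Section \ref{sec:test}, and Theorem \ref{main} is proved in Section \ref{sec:energy}. In Section \ref{sec:sharp} we prove Theorem \ref{sharp}. For $p\le n$ we deduce it from \cite{BDS}. For $p>n$ we construct a time-periodic solution, which uses the Cantor geometry of \cite{BDS} as one building block.

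\section{\bf Preliminary estimates}\label{sec:pre}

\subsection{Auxiliary definitions}
Let $H^*(z,s):=\sup_{r\ge0}(rs-H(z,r))$ and $p'=p/(p-1)$. The function $H(z,\cdot)$ is convex, $H(z,s)/s^p$ is nondecreasing in $s$, and $H(z,s)/s^{\bar p}$ is nonincreasing. It follows that $H$ and $H^*$ are doubling, uniformly in $z$, and that for $0<\lambda\le1$
\begin{equation}\label{young}
rs\le\lambda H(z,r)+\lambda^{-p'}H^*(z,s),\qquad H^*\Big(z,\frac{H(z,s)}s\Big)\le H(z,s).
\end{equation}
Keeping only one term of $H$ in the definition of $H^*$, we get
\begin{equation}\label{dual}
H^*(z,s)\le s^{p'},\qquad H^*(z,s)\le s\Big(\frac s{a_i(z)}\Big)^{\frac1{p_i-1}}\quad\text{if }a_i(z)>0 .
\end{equation}
For $k>0$ we set
$$g(\xi):=\max\{-k,\min\{\xi,k\}\},\qquad G(\xi):=\int_0^\xi g .$$
We fix an even nonnegative mollifier $\omega_R\in C_0^\infty(B_R)$, with the usual scaling. Convolutions are taken in $x$ only.

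\subsection{Three lemmas}

\begin{lemma}\label{jensen}
Let $0<R\le1$, and let $E\subset\Omega_T$ be a cylinder or a ball in a time slice. Suppose that $a_i(z)\le\inf_Ea_i+c_0R^{\alpha_i}$ for all $i$. If $f\ge0$ and $0\le s\le\min\{R^{-1/\kappa},\fint_Ef\}$, then
$$H(z,s)\le(1+mc_0)\fint_EH(\cdot,f).$$
\end{lemma}
\begin{proof}
The definition of $\kappa$ gives $R^{\alpha_i}s^{p_i}\le s^p$. Therefore
$$H(z,s)\le(1+mc_0)\Big(s^p+\sum_i(\inf_Ea_i)s^{p_i}\Big),$$
and Jensen's inequality applies to the right-hand side.
\end{proof}

\begin{lemma}\label{weak}
Let $H^*(\cdot,|V|)$ and $H(\cdot,|\nabla\psi|)$ belong to $L^1(\Omega_T)$. Suppose that $\psi_j\to\psi$ in $L^1(\Omega_T)$ and $\sup_j\iint H(z,|\nabla\psi_j|)\,dz<\infty$. Then $\iint V\cdot\nabla\psi_j\,dz\to\iint V\cdot\nabla\psi\,dz$.
\end{lemma}
\begin{proof}
We have $\nabla\psi_j\rightharpoonup\nabla\psi$ in $L^p$, so the claim holds for $V\one_{\{|V|\le M\}}$. By \eqref{young}, the set $\{|V|>M\}$ contributes at most
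$$c\lambda+c\lambda^{-p'}\iint_{\{|V|>M\}}H^*(z,|V|)\,dz,$$
uniformly in $j$. Let $M\to\infty$ and then $\lambda\to0$.
\end{proof}

The next lemma combines the flattening of \cite{HO} with the truncation $g$. What matters for us is the uniform bound on the primitive.

\begin{lemma}\label{flat}
Let $Z\subset\mr$ be a finite union of compact intervals, and set
$$g_Z(\xi):=g\Big(\int_0^\xi\one_{\mr\setminus Z}\Big),\qquad G_Z(\xi):=\int_0^\xi g_Z .$$
Then $g_Z$ is nondecreasing, $1$-Lipschitz and constant on each component of $Z$. Moreover,
$$|g_Z|\le k,\qquad|g_Z-g|\le\min\{|Z|,k\},\qquad|G_Z-G|\le2k|Z| .$$
\end{lemma}
\begin{proof}
The inner integral lies between $0$ and $\xi$, and it differs from $\xi$ by at most $|Z|$. This gives the first two bounds, and it shows that $g_Z(\xi)=g(\xi)$ for $|\xi|\ge k+|Z|$. Hence $|G_Z-G|\le(k+|Z|)\min\{|Z|,k\}\le2k|Z|$. The remaining assertions are clear.
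\end{proof}

\section{\bf Construction of test functions via flattening}\label{sec:test}

In this section we prove a chain rule for scalar functions.

\begin{proposition}\label{chain}
Let the exponents and coefficients be as in Theorem \ref{main}. Suppose that $w\in L^1(0,T;W^{1,1}(\Omega))$ and $V:\Omega_T\to\mr^n$ satisfy
$$w_t=\dv V,\qquad H(\cdot,|\nabla w|)+H^*(\cdot,|V|)\in L^1(\Omega_T).$$
Then, for every $k>0$ and $\varphi\in C_0^\infty(\Omega_T)$,
\begin{equation}\label{chainrule}
\iint G(w)\varphi_t\,dz=\iint V\cdot\nabla(\varphi g(w))\,dz .
\end{equation}
\end{proposition}

By linearity we may assume $\varphi\ge0$. Throughout this section $R>0$ is small, and we only consider cubes, balls and intervals in a fixed compact neighbourhood of $\supp\varphi$. The constants $c$ may depend on $k$, $\varphi$, the exponents and the coefficients, but not on $R$.

\subsection{The case $\kappa\le1$}
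We follow \cite{BGS21}. The function $w_R:=w*\omega_R$ has the locally integrable time derivative $\dv(V*\omega_R)$. The usual chain rule gives
$$\iint G(w_R)\varphi_t\,dz=\iint V\cdot\nabla\psi_R\,dz,\qquad\psi_R:=(\varphi g(w_R))*\omega_R .$$
Differentiating either factor of the last convolution, we obtain
$$|\nabla\psi_R(x,t)|\le c\min\Big\{R^{-1},\,1+\fint_{B_{2R}(x)}|\nabla w(y,t)|\,dy\Big\}.$$
Since $R^{-1}\le R^{-1/\kappa}$, Lemma \ref{jensen} on each time slice shows that $\iint H(z,|\nabla\psi_R|)\,dz$ is bounded. Also $\psi_R\to\varphi g(w)$ in $L^1$, so \eqref{chainrule} follows from Lemma \ref{weak}. No regularity of the $a_i$ in time was used.

\subsection{Scales and bad cubes}
For the rest of the section we assume that $\kappa>1$ and that the second alternative in \eqref{gap} holds. In particular $\gamma>p>n$. Put
$$\tau:=R^2,\qquad\Lambda:=R^{-1/\kappa},\qquad\rho:=\tau^{1/\gamma}.$$
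Condition \eqref{gap} says precisely that
\begin{equation}\label{balance}
\Lambda^{p-1}R^{n-1}\ge\rho^{n-\gamma}=\rho^n/\tau .
\end{equation}
Since $R\le\Lambda^{-1}$, this implies $\rho^{n-\gamma}\le\Lambda^{p-n}\le\Lambda^{\gamma-n}$. Hence
\begin{equation}\label{order}
R\le\Lambda^{-1}\le\rho\le1 .
\end{equation}

Let $I_j:=[j\tau,(j+1)\tau)$ and
$$w_j:=\Big(\fint_{I_j}w(\cdot,t)\,dt\Big)*\omega_R .$$
Tile $\mr^n$ by closed cubes $P$ of side $R$, and write $\lambda P$ for the concentric cube of side $\lambda R$. Then
\begin{equation}\label{gradw}
|\nabla w_j|\le cA_{jP}\ \text{ on }3P,\qquad\text{where }A_{jP}:=\fint_{5P\times I_j}|\nabla w|\,dz .
\end{equation}
We call $(j,P)$ \emph{bad} if $A_{jP}>\Lambda$. The union $\Sigma$ of the sets $5P\times I_j$ over all bad pairs satisfies $|\Sigma|\le c\Lambda^{-1}\|\nabla w\|_{L^1}$. Consequently,
\begin{equation}\label{sigma}
\iint_\Sigma H(z,|\nabla w|)\,dz\to0\quad\text{as }R\to0 .
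\end{equation}

Let $\{\eta_l\}_{l\in\mathbb Z^n}$ be a smooth partition of unity with $\supp\eta_l\subset B_{n\rho}(\rho l)$ and $|\nabla\eta_l|\le c/\rho$. We set
$$B_l^*:=B_{10n\rho}(\rho l),\qquad C_{jl}:=B_l^*\times(I_{j-1}\cup I_j).$$
The cells $C_{jl}$ have bounded overlap. By \eqref{order}, $5P\subset B_l^*$ whenever $P$ meets $\supp\eta_l$. The bad values in the cell $C_{jl}$ are
$$Z_{jl}:=\bigcup\big\{w_j(P):(j,P)\text{ is bad and }P\cap\supp\eta_l\ne\emptyset\big\},\qquad e_{jl}:=|Z_{jl}| .$$
Each $Z_{jl}$ is a finite union of compact intervals.

\begin{lemma}\label{values}
As $R\to0$, we have
$$\sum_{j,l}\rho^ne_{jl}\to0\qquad\text{and}\qquad\sum_{j,l}e_{jl}\iint_{C_{jl}}H(z,\rho^{-1})\,dz\to0 .$$
\end{lemma}
\begin{proof}
Let $H_{jl}(s):=s^p+\sum_i(\inf_{C_{jl}}a_i)s^{p_i}$ and $M_{jl}:=H_{jl}(\Lambda)/\Lambda^p\ge1$. Suppose that $(j,P)$ is bad and $P$ meets $\supp\eta_l$. By \eqref{gradw}, the monotonicity of $H_{jl}(s)/s$ and Jensen's inequality,
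$$|w_j(P)|\le cRA_{jP}\le\frac{cR\Lambda}{H_{jl}(\Lambda)}H_{jl}(A_{jP})\le\frac{c}{M_{jl}\Lambda^{p-1}R^{n-1}\tau}\iint_{5P\times I_j}H(z,|\nabla w|)\,dz .$$
Summing over $P$ and using \eqref{balance}, we get
$$M_{jl}\,\rho^ne_{jl}\le c\iint_{C_{jl}\cap\Sigma}H(z,|\nabla w|)\,dz .$$
Thus $\sum_{j,l}M_{jl}\rho^ne_{jl}\to0$ by \eqref{sigma}, which gives the first assertion.

For $z\in C_{jl}$, it follows from \eqref{holder}, \eqref{order} and $\gamma>p$ that
$$H(z,\rho^{-1})\le H_{jl}(\rho^{-1})+c\sum_i\rho^{\alpha_i-p_i}\le M_{jl}\rho^{-p}+c\rho^{-\gamma}\le\frac{cM_{jl}}\tau .$$
Since $|C_{jl}|\le c\rho^n\tau$, the second assertion follows as well.
\end{proof}

\subsection{Definition of the test function and its bounds}
Write $g_{jl}:=g_{Z_{jl}}$, $G_{jl}:=G_{Z_{jl}}$ and $\varphi_j:=\varphi(\cdot,j\tau)$. Let $h_j(t):=(1-|t/\tau-j|)_+$, so that $\sum_jh_j=1$. We define
$$\phi_j:=\varphi_j\sum_l\eta_l\,g_{jl}(w_j),\qquad\psi_R(x,t):=\sum_jh_j(t)\,(\phi_j*\omega_R)(x).$$
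The function $\psi_R$ is Lipschitz and has compact support in $\Omega_T$.

\begin{lemma}\label{bounds}
As $R\to0$, we have $\psi_R\to\varphi g(w)$ in $L^1(\Omega_T)$, and $\iint H(z,|\nabla\psi_R|)\,dz$ stays bounded.
\end{lemma}
\begin{proof}
Lemmas \ref{flat} and \ref{values} give
$$\tau\sum_j\|\phi_j-\varphi_jg(w_j)\|_{L^1}\le c\tau\sum_{j,l}\rho^ne_{jl}\to0 .$$
By continuity of translations in $L^1$, we also have $\sum_jh_j|w_j-w|\to0$ locally in $L^1$. These two facts imply the convergence of $\psi_R$.

Since $\sum_l\nabla\eta_l=0$,
$$\nabla\phi_j=\nabla\varphi_j\sum_l\eta_lg_{jl}(w_j)+\varphi_j\sum_l\eta_l\nabla\big(g_{jl}(w_j)\big)+\varphi_j\sum_l(g_{jl}-g)(w_j)\nabla\eta_l .$$
Let $P$ meet $\supp\eta_l$. If $(j,P)$ is bad, then $g_{jl}(w_j)$ is constant on $P$. Otherwise $|\nabla w_j|\le c\Lambda$ on $P$. Hence
$$|\nabla(g_{jl}(w_j))|\le c\min\{|\nabla w_j|,\Lambda\}\quad\text{a.e.\ on }\supp\eta_l .$$
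With \eqref{gradw} and Lemma \ref{flat}, we obtain for every $P$ and every $x\in P$
$$|\nabla(\phi_j*\omega_R)(x)|\le c+c\min\{A_{jP},\Lambda\}+\frac c\rho\sum_l\min\{e_{jl},1\}\one_{B_l^*}(x).$$
For $z\in P\times(I_{j-1}\cup I_j)$, Lemma \ref{jensen} yields
$$H(z,\min\{A_{jP},\Lambda\})\le c\fint_{5P\times I_j}H(\cdot,|\nabla w|).$$
By convexity, $H(z,\rho^{-1}\min\{e_{jl},1\})\le e_{jl}H(z,\rho^{-1})$. Using doubling and bounded overlap, we conclude that
$$\iint H(z,|\nabla\psi_R|)\,dz\le c+c\iint_{\Omega_T}H(z,|\nabla w|)\,dz+c\sum_{j,l}e_{jl}\iint_{C_{jl}}H(z,\rho^{-1})\,dz .$$
The last term is bounded by Lemma \ref{values}.
\end{proof}

\subsection{Proof of Proposition \ref{chain}}
It remains to treat the case $\kappa>1$. We test $w_t=\dv V$ with $\psi_R$. Since $h_j'=1/\tau$ on $I_{j-1}$ and $h_j'=-1/\tau$ on $I_j$,
$$\iint V\cdot\nabla\psi_R\,dz=\iint w\,\partial_t\psi_R\,dz=\sum_{j,l}\int\varphi_j\eta_l\,g_{jl}(w_j)(w_{j-1}-w_j)\,dx .$$
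Each $G_{jl}$ is convex, so Lemma \ref{flat} gives
$$g_{jl}(w_j)(w_{j-1}-w_j)\le G_{jl}(w_{j-1})-G_{jl}(w_j)\le G(w_{j-1})-G(w_j)+4ke_{jl}.$$
Because $\varphi_j\eta_l\ge0$, summation by parts leads to
$$\iint V\cdot\nabla\psi_R\,dz\le\sum_j\int_{I_j}\int G(w_j)\varphi_t\,dx\,dt+c\sum_{j,l}\rho^ne_{jl}.$$
Let $R\to0$. By Lemmas \ref{weak}, \ref{values} and \ref{bounds}, and since $G$ is Lipschitz,
$$\iint V\cdot\nabla(\varphi g(w))\,dz\le\iint G(w)\varphi_t\,dz .$$
The hypotheses are invariant under the substitution $t\mapsto T-t$, $V\mapsto-V$, which changes the sign of both sides. The opposite inequality therefore holds too, and \eqref{chainrule} is proved. \qed

\section{\bf Proof of the energy estimate}\label{sec:energy}

\subsection{The energy identity}
Let $V:=\mathcal A(z,u,\nabla u)-\mathcal B(z,F)$. By \eqref{growth} and \eqref{young}, $H^*(\cdot,|V|)\in L^1(\Omega_T)$. We apply Proposition \ref{chain} to each component $w$ of $u-u_0$ and the corresponding row of $V$, and let $k\to\infty$. The integrands in \eqref{chainrule} are dominated by a multiple of
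$$\big(|u-u_0|^2+|V||\nabla u|+|V||u-u_0|\big)\one_{\supp\varphi},$$
which is integrable by \eqref{young} and Definition \ref{def}. Summing over the components gives \eqref{identity}. By approximation, \eqref{identity} also holds for Lipschitz $\varphi$ with compact support.

\subsection{Proof of Theorem \ref{main}}
We now derive \eqref{cacc} from \eqref{identity}. This step uses neither \eqref{holder} nor \eqref{gap}.

Let $u_0=(u)_{U_2}$. Choose $\eta\in C_0^\infty(B_{R_2}(x_0))$ and $\zeta\in C_0^\infty(t_0-S_2,t_0+S_2)$ with values in $[0,1]$, such that $\eta\zeta=1$ on $U_1$ and
$$|\nabla\eta|\le\frac2{R_2-R_1},\qquad|\zeta'|\le\frac2{S_2-S_1}.$$
Fix $t_1$ with $|t_1-t_0|<S_1$. In \eqref{identity} take for $\varphi$ the product of $\eta^{\bar p}\zeta$ and a piecewise linear approximation of $\one_{\{t<t_1\}}$. Since $u$ is continuous in time with values in $L^2$, we obtain in the limit
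\begin{align*}
&\frac12\int|u(\cdot,t_1)-u_0|^2\eta^{\bar p}\,dx+\iint_{\{t<t_1\}}\eta^{\bar p}\zeta\,V\cdot\nabla u\,dz\\
&\qquad\le\iint_{U_2}\frac{|u-u_0|^2}{S_2-S_1}\,dz+2\bar p\iint_{\{t<t_1\}}\eta^{\bar p-1}\zeta\,|V|\,\frac{|u-u_0|}{R_2-R_1}\,dz .
\end{align*}
For $0<\theta,\lambda\le1$, distinguishing the cases $r\le\lambda\theta s$ and $r>\lambda\theta s$ gives
$$\theta^{\bar p-1}\frac{H(z,s)}s\,r\le\lambda\theta^{\bar p}H(z,s)+\lambda^{1-\bar p}H(z,r).$$
By \eqref{growth}, this inequality shows that $V\cdot\nabla u\ge\frac\nu2H(z,|\nabla u|)-cH(z,|F|)$. With $\theta=\eta$ and $\lambda$ small, it also allows us to absorb the part of the last integral which contains $\nabla u$. Hence
\begin{align*}
&\sup_{|t-t_0|<S_1}\int_{B_{R_1}(x_0)}|u-u_0|^2\,dx+\iint_{U_1}H(z,|\nabla u|)\,dz\\
&\qquad\le c\iint_{U_2}\bigg[H\Big(z,\frac{|u-u_0|}{R_2-R_1}\Big)+\frac{|u-u_0|^2}{S_2-S_1}+H(z,|F|)\bigg]dz .
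\end{align*}
By Jensen's inequality, replacing $u_0$ with $(u)_{U_1}$ increases the supremum by a factor of at most $4$. Dividing by $|U_1|\ge2^{-n-2}|U_2|$, we arrive at \eqref{cacc}. \qed

\section{\bf Sharpness of the gap condition}\label{sec:sharp}

The notation of this section is independent of that of Section \ref{sec:test}.

\subsection{A reduction}
We shall construct coefficients $a_i$, a bounded function $u$ and a field $V$ on $\mr^{n+1}$ with $u_t=\dv V$. They will be periodic in all variables, with periods at most $1/(4n)$. Let $(f)_\#$ denote the mean of $f$ over a period cell. For $f\ge0$, the means over $U_1$ and $U_2$ are comparable to $(f)_\#$, with constants depending only on $n$.

The map $\mathcal A_0(z,\cdot)$ is a homeomorphism of $\mr^n$, so we may define $F$ by
$$\mathcal A_0(z,F)=\mathcal A_0(z,\nabla u)-V .$$
Then $u$ solves \eqref{model}. Since $H(z,|F|)=\mathcal A_0(z,F)\cdot F$, we get from \eqref{young}
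$$H(z,|F|)\le cH^*(z,|\mathcal A_0(z,\nabla u)-V|).$$
To violate \eqref{cacc} with any given constant, it is therefore enough to find examples in the class of Definition \ref{def}, with the required bounds on the $a_i$, for which
\begin{equation}\label{goal}
\frac{1+\|u\|_\infty^{\bar p+2}+\big(H^*(\cdot,|\mathcal A_0(\cdot,\nabla u)-V|)\big)_\#}{\big(H(\cdot,|\nabla u|)\big)_\#}\quad\text{is arbitrarily small.}
\end{equation}
Section \ref{sec:energy} shows that \eqref{identity} implies \eqref{cacc} with a fixed constant. Hence \eqref{goal} also gives the failure of \eqref{identity}.

\subsection{The case $p\le n$}
In both parts of Theorem \ref{sharp} there is now a phase $(q,\alpha)$ with $q>p+\alpha$. We set the other coefficients equal to zero and use the following result \cite[Theorem 34]{BDS}.

\emph{If \eqref{elliptic} holds, there is $0\le a\in C^{0,\alpha}([-1,1]^n)$ such that smooth functions are not dense in the Sobolev space $W^{1,H}((-1,1)^n)$ associated with $H(x,s)=s^p+a(x)s^q$.}

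Let $w$ be a function which cannot be approximated. Since its truncations converge to it, we may assume that $w$ is bounded. Extend $a$ and $w$ periodically by even reflections. Let $\mathcal K$ be the closure, in the space $L^H$ over a period cell, of
$$\{\nabla(w+v):v\text{ smooth and periodic}\}.$$
We claim that $0\notin\mathcal K$. Otherwise, by the Poincar\'e inequality, there are smooth $v_j$ with $v_j\to w$ in $L^p$ and $\nabla v_j\to\nabla w$ in $L^H$. Composing $v_j$ with a smooth truncation which is the identity on the range of $w$, we would approximate $w$ in $W^{1,H}$.

The space $L^H$ is reflexive, so the functional $\int(\frac1p|\Gamma|^p+\frac aq|\Gamma|^q)\,dx$ has a minimizer $\Gamma\ne0$ on the closed affine set $\mathcal K$. Its Euler--Lagrange equation says that $V:=\mathcal A_0(x,\Gamma)$ is divergence free. Choose $u_j=w+v_j$, with $v_j$ smooth and periodic, such that $\nabla u_j\to\Gamma$ in $L^H$ and a.e. By Vitali's convergence theorem,
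$$\big(H^*(\cdot,|\mathcal A_0(\cdot,\nabla u_j)-V|)\big)_\#\to0,\qquad\big(H(\cdot,|\nabla u_j|)\big)_\#\to\big(H(\cdot,|\Gamma|)\big)_\#>0 .$$
Now replace $u_j$, $V$ and $a$ by
$$u_j(x/\rho),\qquad\rho^{1-p}V(x/\rho),\qquad\rho^{q-p}a(x/\rho).$$
Both means are multiplied by $\rho^{-p}$, while $\|u_j\|_\infty$ is unchanged. The $C^{0,\alpha}$-norm of the new coefficient is $O(\rho^{q-p-\alpha})$. Taking first $j$ large and then $\rho$ small, we obtain \eqref{goal} with time-independent data.

\subsection{The case $p>n$: choice of parameters}
From now on $p>n$ and $\kappa>1$, so that $\gamma>p$. Among the phases, choose $(q,\alpha)$ and $(\tilde q,\tilde\alpha)$ with
$$q-\alpha=\gamma,\qquad\tilde q-p=\kappa\tilde\alpha,$$
and put $D:=\frac{p-n}{p-1}\in(0,1)$. We write $x=(y,x')\in\mr\times\mr^{n-1}$.

We first describe the example. It is odd in $y$. On a Cantor set of times, mass is carried across $\{y=0\}$ from a region where $u\approx-1$ to a region where $u\approx1$. On its way it crosses walls at $y\approx\rho_k$, where $\rho_k\downarrow0$. When a wall is closed, the coefficients vanish wherever $u$ varies across it. When it is open, $u$ is constant across it, and the coefficients are positive along thin pores which carry the flux. The slab between two walls stores mass and turns short bursts into a slower flow. The mass returns by ordinary diffusion, which dissipates much more energy than $F$ supplies.

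Let $\eps\in(0,\frac12)$ and let $n_0$ be a large integer. For $k\ge0$ set
$$\rho_k:=2^{-\lfloor n_0(1+\eps)^k\rfloor},\qquad J_k:=\rho_k^{-(\gamma-1)(1-\eps)},\qquad\tau_k:=M_k/J_k,$$
where $M_k$ is the power of two in $[\rho_k^{1-\eps^2},2\rho_k^{1-\eps^2})$. Define $\ell_0$, and $\ell_k$, $r_k$ for $k\ge1$, by
\begin{equation}\label{lr}
\ell_0^{1-p}=5J_0,\qquad\ell_k^{1-p}=\frac{\rho_{k-1}}{\tau_{k-1}},\qquad r_k^{n-p}=\rho_k^{n-1}\ell_k^{1-p}.
\end{equation}
Finally, let $R_k:=\min\{r_k,\tau_k^{1/2}\}$ in part (i) of Theorem \ref{sharp}, and $R_k:=r_k$ in part (ii).

All constants below are independent of $k$ and $n_0$. A sequence is called \emph{negligible} if it is at most $c\rho_k^{\eps'}$ for some $\eps'>0$, and $\mathcal N_k$ stands for any such sequence. Positive powers of $\mathcal N_k$, and its product with $\log(1/\rho_k)$, are again negligible. Moreover, $\sum_k\mathcal N_k\to0$ as $n_0\to\infty$.

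\begin{lemma}\label{param}
If $\eps$ is small enough, the following sequences are negligible:
\begin{gather}
\frac{\rho_k}{M_k},\qquad J_{k+1}\rho_k^{\gamma-1},\qquad\frac{\rho_k}{J_k}\Big(\frac{M_{k+1}}{\rho_k^2}\Big)^\gamma,\qquad\frac{\ell_k}{\rho_k}\qquad(k\ge0),\label{neg1}\\
\frac{\ell_k}{J_k}\Big(\frac{\ell_k}{\tau_k}\Big)^{p'},\qquad\sup_{R_k/2\le\lambda\le r_k}J_k\ell_k^{p-1}\big(r_k^D\lambda^{1-D-1/\kappa}\big)^{\tilde q-p}\qquad(k\ge1).\label{neg2}
\end{gather}
\end{lemma}
\begin{proof}
Note that $\rho_{k+1}$ is comparable to $\rho_k^{1+\eps}$. The first three sequences are thus comparable to $\rho_k$ raised to the powers $\eps^2$, $(\gamma-1)\eps^2$ and $\eps-\gamma(\eps^2+\eps^3)$.

Each of $J_k$, $\tau_k$, $\ell_k$, $r_k$ is comparable to a power of $\rho_k$. As $\eps\to0$, the exponents tend to
$$1-\gamma,\qquad\gamma,\qquad\frac{\gamma-1}{p-1},\qquad\frac{\gamma-n}{p-n},$$
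respectively. For the remaining sequences it suffices to check that the limiting exponents are positive. For the fourth and fifth they are $\frac{\gamma-p}{p-1}$ and $p'\,\frac{\gamma-p}{p-1}$.

In the last sequence, $J_k\ell_k^{p-1}$ has limiting exponent zero. The other factor is a power of $\lambda$, so we only need to consider $\lambda=r_k$ and, in part (i), $\lambda=\tau_k^{1/2}$. The limiting exponents of $r_k^D\lambda^{1-D-1/\kappa}$ are then
$$\Big(1-\frac1\kappa\Big)\frac{\gamma-n}{p-n}\qquad\text{and}\qquad\frac\gamma{2(p-1)}\Big(n+1-\frac{2n}\gamma-\frac{p-1}\kappa\Big).$$
The first is positive because $\kappa>1$, and the second because \eqref{gap} fails.
\end{proof}

We fix such an $\eps$, and we fix $0\le\theta\in C_0^\infty(\frac14,\frac12)$ with $\int\theta=1$. For large $n_0$ and all $k\ge0$ we have
\begin{equation}\label{sep}
\max\{\rho_{k+1},\ell_k\}\le\frac{\rho_k}{100},\qquad J_{k+1}\ge5J_k,\qquad\rho_k^2\le M_{k+1}\le\frac{\rho_k}{\|\theta\|_\infty}.
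\end{equation}
For $k\ge1$ we also have $\ell_{k+1}\le\ell_k/2$ and, by \eqref{lr}, $R_k\le r_k\le\ell_k$. The ratios $M_k/M_{k+1}$ are integers.

\subsection{Construction of the solution}
We define everything in the strip $0<y<Y:=\rho_0+\ell_0$ and extend it afterwards.

\medskip\noindent{\bf Time intervals.}
Let $E_0=E_0^*=\mr$. Given $E_k^*$, cut it into consecutive pieces of length $M_{k+1}/(5J_k)$. Let $E_{k+1}$ be the union of the initial intervals of length $\tau_{k+1}$ of these pieces, and let $E_{k+1}^*$ be the union of the middle fifths of these intervals. This is possible by \eqref{sep}, and because for $k\ge1$ the components of $E_k^*$ have length $M_k/(5J_k)$. All the sets have period $M_1/(5J_0)$.

Put $f_k:=5J_k\one_{E_k^*}$. Both $f_k$ and $f_{k+1}$ have integral $M_{k+1}$ over each piece of $E_k^*$. Hence there is a periodic Lipschitz function $\sigma_k$ with
$$\sigma_k'=f_{k+1}-f_k,\qquad|\sigma_k|\le M_{k+1}\one_{E_k}.$$
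It also follows that every $f_k$ has mean $5J_0$, so that
\begin{equation}\label{density}
(\one_{E_k})_\#\le5J_0/J_k .
\end{equation}
Let $\chi_0=1$. For $k\ge1$, let $\chi_k$ and $\zeta_k$ be continuous, zero outside $E_k$, and affine on each fifth of each interval of $E_k$. We take $\chi_k=1$ on the three middle fifths. We take $\zeta_k=1$ on the middle fifth and $\zeta_k=0$ on the two outer fifths. Then $\chi_k\le\chi_{k-1}$, and
\begin{equation}\label{open}
\zeta_k(t)\ne0\quad\Longrightarrow\quad\chi_{k-1}(t)=\chi_k(t)=1 .
\end{equation}
At almost every time, at most one of the $\chi_k'$ is nonzero.

\medskip\noindent{\bf Walls.}
Let $\mathcal C\subset[0,1]$ be the self-similar Cantor set with two pieces of ratio $2^{-1/D}$, so that $0\in\mathcal C$. For $k\ge1$, let $\mu_k$ be the natural probability measure on $\rho_k+r_k\mathcal C$, and put $\delta_k(y):=\dist(y,\rho_k+r_k\mathcal C)$. We use the standard bounds
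\begin{equation}\label{cantor}
\mu_k([y-s,y])\le c\min\{1,(s/r_k)^D\},\qquad|\{\delta_k\le s\}|\le cs\max\{1,(r_k/s)^D\}.
\end{equation}
Let $|x'|_k$ be the distance in the maximum norm from $x'$ to the lattice $\frac{\rho_k}8\mathbb Z^{n-1}$. With $\Phi(s):=\min\{1,s_+\}$, define
\begin{gather*}
h_k(x'):=\min\{\ell_k,\max\{R_k,|x'|_k\}\},\\
W_k(x):=\int\Phi\Big(\frac{y-\xi}{h_k(x')}\Big)\,d\mu_k(\xi)\quad(k\ge1),\qquad W_0(x):=\Phi\Big(\frac{y-\rho_0}{\ell_0}\Big).
\end{gather*}
Then $W_k=0$ for $y\le\rho_k$ and $W_k=1$ for $y\ge\rho_k+2\ell_k$. For $k\ge1$,
\begin{equation}\label{gradW}
|\nabla W_k|\le c\,h_k^{-1}\mu_k([y-h_k,y]).
\end{equation}
In particular, $\nabla W_k=0$ where $\delta_k>h_k$. The walls lie in the pairwise disjoint layers
$$\Pi_0:=\{\rho_0\le y\le Y\},\qquad\Pi_k:=\{|y-\rho_k|\le4\ell_k\}\quad(k\ge1).$$

\medskip\noindent{\bf Pores.}
For $k\ge1$ let $\lambda_k(y):=\min\{\frac12(\delta_k(y)+R_k),\frac1{16}\rho_k\}$. For $|x'|_\infty<\rho_k/16$ we set
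$$b_k(x):=\Big(\frac{\rho_k}{16\lambda_k(y)}\Big)^{n-1}\Big(1,\frac{\lambda_k'(y)}{\lambda_k(y)}x'\Big)\one_{\{|x'|_\infty<\lambda_k(y)\}},$$
and we extend $b_k$ periodically in $x'$. This field is divergence free. Indeed, for a test function $\psi$, one period cell contributes to $\int b_k\cdot\nabla\psi\,dx$ a multiple of
$$\int_{(-1,1)^{n-1}}\int_\mr\frac d{dy}\psi(y,\lambda_k(y)\xi)\,dy\,d\xi=0 .$$
Moreover, $b_k=e_1$ a.e.\ for $|y-\rho_k|\ge\rho_k/4$. Let $b_0:=e_1$ and, for $k\ge0$,
$$\theta_k(y):=\rho_k^{-1}\theta(y/\rho_k),\qquad\Theta_k(y):=\int_0^y\theta_k,\qquad\beta_k:=(\Theta_k-\Theta_{k-1})b_k,$$
with $\theta_{-1}=\Theta_{-1}=0$. Then $\dv\beta_k=\theta_k-\theta_{k-1}$. The field $\beta_0$ is supported in $\{y\ge\rho_0/4\}$, and for $k\ge1$ the field $\beta_k$ is supported in $\{\rho_k/4\le y\le\rho_{k-1}/2\}$.

\medskip\noindent{\bf Coefficients.}
We take $a_i:=d^{\alpha_i}$, where
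\begin{gather*}
d(x,t):=d_*(x)+\sum_{k\ge1}\zeta_k(t)\,(3R_k-\delta_k(y))_+,\\
d_*(x):=\min\Big\{(\rho_0-y)_+,\ \inf_{k\ge1}\big(\delta_k(y)-h_k(x')\big)_+\Big\}.
\end{gather*}
The $k$-th term of the sum is supported in $\Pi_k$. The function $d$ is continuous, $0\le d\le1$, and $d$ is $3$-Lipschitz in $x$. In part (i) we have $R_k\le\tau_k^{1/2}$, and so
$$|d(x,t_1)-d(x,t_2)|\le\sup_k3R_k\min\{1,5|t_1-t_2|/\tau_k\}\le7|t_1-t_2|^{1/2}.$$
Thus the $a_i$ have the properties required in Theorem \ref{sharp}.

For $k\ge1$ we have $\delta_k-h_k\ge\frac12|y-\rho_k|$ outside $\Pi_k$. Therefore
\begin{equation}\label{dlow}
d\ge\tfrac12\inf_{j\ge0}|y-\rho_j|\quad\text{outside }\textstyle\bigcup_j\Pi_j .
\end{equation}
The same bound and \eqref{sep} show that $d_*=(\delta_k-h_k)_+$ for $|y-\rho_k|\le\rho_k/4$. We claim that, for $k\ge1$,
\begin{equation}\label{dpore}
d\ge\tfrac13\lambda_k(y)\quad\text{if }t\in E_k^*,\ |y-\rho_k|\le\tfrac14\rho_k\text{ and }b_k(x)\ne0 .
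\end{equation}
At such points $h_k\le\max\{R_k,\lambda_k\}$. If $\delta_k\ge2R_k$, then $\max\{h_k,\lambda_k\}\le\frac34\delta_k$, and $d\ge\frac14\delta_k\ge\frac13\lambda_k$. If $\delta_k<2R_k$, then $d\ge R_k\ge\frac23\lambda_k$. This proves \eqref{dpore}.

\medskip\noindent{\bf The solution and its flux.}
Let
\begin{gather*}
u:=\sum_{k\ge0}\big[\chi_k(W_{k+1}-W_k)+\sigma_k\theta_k\big],\qquad V:=-\sum_{k\ge0}f_k\beta_k-\sum_{k\ge1}V_k,\\
V_k:=\chi_k'(t)\,e_1\int_y^Y(W_{k+1}-W_k)(\xi,x')\,d\xi .
\end{gather*}
By \eqref{sep}, $|u|\le2$. We extend $u$ and the last $n-1$ components of $V$ as odd functions of $y$, and we extend $d$ and the first component of $V$ as even functions of $y$. All extensions have period $2Y$ in $y$. Since the $\rho_k$ are powers of two, all these functions have period $\rho_1/8$ in $x'$.

\subsection{Bounds on the solution and the flux}
Write $\langle f\rangle$ for the mean of $\int_0^Yf\,dy$ with respect to $(x',t)$. If $f$ is even in $y$, then $(f)_\#=\langle f\rangle/Y$. Differentiating the series for $u$ term by term and regrouping gives
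\begin{equation}\label{gradu}
-\nabla W_0+\sum_{k\ge1}(\chi_{k-1}-\chi_k)\nabla W_k+\sum_{k\ge0}\sigma_k\theta_k'e_1 .
\end{equation}
The terms have disjoint supports. We shall see in the last subsection that \eqref{gradu} is the weak gradient of $u$.

\begin{lemma}\label{gradbound}
For $k\ge1$ we have
$$\big\langle H(\cdot,(\chi_{k-1}-\chi_k)|\nabla W_k|)\big\rangle\le\big\langle\chi_{k-1}|\nabla W_k|^p\big\rangle\le J_0\mathcal N_k .$$
For $k\ge0$ we have $\langle H(\cdot,|\sigma_k\theta_k'|)\rangle\le J_0\mathcal N_k$.
\end{lemma}
\begin{proof}
By \eqref{gradW} and \eqref{open}, $d=0$ wherever $(\chi_{k-1}-\chi_k)\nabla W_k\ne0$. This gives the first inequality. Next, $\int\mu_k([y-h,y])\,dy=h$ and $D(p-1)=p-n$. Hence \eqref{cantor} and \eqref{gradW} give
$$\int|\nabla W_k|^p\,dy\le c\min\{h_k^{1-p},\,r_k^{n-p}h_k^{1-n}\}.$$
We average in $x'$, using the first bound where $h_k=\ell_k$ and the second elsewhere. By \eqref{lr}, the mean is at most
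\begin{align*}
&c\ell_k^{1-p}+c\rho_k^{1-n}r_k^{n-p}\int_{\{|x'|_\infty<\ell_k\}}\max\{R_k,|x'|_\infty\}^{1-n}\,dx'\\
&\qquad\le c\ell_k^{1-p}\log\frac1{\rho_k}=cJ_{k-1}\frac{\rho_{k-1}}{M_{k-1}}\log\frac1{\rho_k}.
\end{align*}
Since $\chi_{k-1}\le\one_{E_{k-1}}$, the second inequality follows from \eqref{density} and \eqref{neg1}.

For the last assertion let $s:=M_{k+1}/\rho_k^2$, so that $1\le s\le1/\rho_k$ by \eqref{sep}. On the support of $\theta_k$ we have $|\sigma_k\theta_k'|\le cs\one_{E_k}$ and $d\le\rho_k\le1/s$. There
$$H(z,s)\le s^p+\sum_is^{p_i-\alpha_i}\le cs^\gamma .$$
Therefore $\langle H(\cdot,|\sigma_k\theta_k'|)\rangle\le cJ_0\rho_ks^\gamma/J_k$, and \eqref{neg1} completes the proof.
\end{proof}

\begin{lemma}\label{fluxbound}
We have $\langle\one_{\{y<\rho_0\}}H^*(\cdot,f_0|\beta_0|)\rangle\le J_0\mathcal N_0$, and for $k\ge1$
$$\langle H^*(\cdot,|V_k|)\rangle+\langle H^*(\cdot,f_k|\beta_k|)\rangle\le J_0\mathcal N_k .$$
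\end{lemma}
\begin{proof}
Note that $1-\frac\alpha{q-1}=\frac{\gamma-1}{q-1}>0$. By \eqref{dual} and \eqref{dlow}, for every $J>0$ and $k\ge0$,
\begin{equation}\label{slab}
\begin{aligned}
\int_{(0,\rho_k)\setminus\bigcup_j\Pi_j}H^*(z,J)\,dy&\le cJ\sum_{j\ge k}\int_0^{\rho_j}(Js^{-\alpha})^{\frac1{q-1}}\,ds\\
&\le cJ\big(J\rho_k^{\gamma-1}\big)^{\frac1{q-1}}.
\end{aligned}
\end{equation}
Together with \eqref{neg1} and $J_0\le J_1$, this proves the first assertion.

Let $k\ge1$. Both $V_k$ and $f_k\beta_k$ vanish for $t\notin E_k$. By \eqref{density}, it is enough to show that at each time the $x'$-means of the corresponding integrals in $y$ are at most $J_k\mathcal N_k$.

\smallskip\noindent{\bf Estimate of $V_k$.}
This field vanishes for $y\ge\rho_k+2\ell_k$. It satisfies $|V_k|\le c\rho_k/\tau_k\le cJ_k$ everywhere, and $|V_k|\le c\ell_k/\tau_k$ in $\Pi_k$. We use \eqref{slab} outside the layers, and the first bound in \eqref{dual} inside them. Since $\sum_{j>k}\ell_j\le2\ell_{k+1}$,
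$$\int_0^YH^*(z,|V_k|)\,dy\le cJ_k\big(J_k\rho_k^{\gamma-1}\big)^{\frac1{q-1}}+c\ell_k\Big(\frac{\ell_k}{\tau_k}\Big)^{p'}+c\ell_{k+1}\Big(\frac{\rho_k}{\tau_k}\Big)^{p'}.$$
By \eqref{lr}, the last term equals $c\rho_k/\tau_k=cJ_k\rho_k/M_k$. Lemma \ref{param} now shows that all three terms are at most $J_k\mathcal N_k$.

\smallskip\noindent{\bf Estimate of $f_k\beta_k$.}
Let $t\in E_k^*$. The part of $\supp\beta_k$ with $|y-\rho_k|>\rho_k/4$ avoids the layers, and $|\beta_k|\le1$ there. By \eqref{slab} and \eqref{neg1}, it contributes at most
$$cJ_k\big(J_k\rho_{k-1}^{\gamma-1}\big)^{\frac1{q-1}}\le J_k\mathcal N_k .$$

We split the remaining values of $y$ into the sets where $\lambda/2<\lambda_k(y)\le\lambda$, with $\lambda$ a power of two in $[R_k/2,\rho_k/16]$. There are at most $c\log(1/\rho_k)$ such sets. By \eqref{cantor}, each has length at most $c\lambda\max\{1,(r_k/\lambda)^D\}$. For $y$ in such a set, $f_k|\beta_k|\le cJ_k(\rho_k/\lambda)^{n-1}$, and $\beta_k$ is nonzero only on a fraction $c(\lambda/\rho_k)^{n-1}$ of the points $x'$. By \eqref{dual} and \eqref{dpore}, the set contributes at most $cJ_kX(\lambda)$, where
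$$X(\lambda):=\lambda\max\{1,(r_k/\lambda)^D\}\,\min_i\big(J_k\rho_k^{n-1}\lambda^{1-n-\alpha_i}\big)^{\frac1{p_i-1}}.$$
If $\lambda\ge r_k$, we choose the phase $(q,\alpha)$. As $\gamma>n$,
$$X(\lambda)^{q-1}\le J_k\rho_k^{n-1}\lambda^{\gamma-n}\le J_k\rho_k^{\gamma-1}.$$
If $\lambda<r_k$, we choose the phase $(\tilde q,\tilde\alpha)$. Using $(r_k^D\lambda^{1-D})^{p-1}=r_k^{p-n}\lambda^{n-1}$, $\tilde\alpha=(\tilde q-p)/\kappa$ and \eqref{lr}, we find
$$X(\lambda)^{\tilde q-1}\le J_k\ell_k^{p-1}\big(r_k^D\lambda^{1-D-1/\kappa}\big)^{\tilde q-p}.$$
In both cases $X(\lambda)\le\mathcal N_k$ by Lemma \ref{param}. Summing over $\lambda$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
The case $p\le n$ was settled above, so let $p>n$. We first verify the equation. Let $u^{(j)}$ be the sum of the terms with $k<j$ in the definition of $u$, and put
$$V^{(j)}:=-\sum_{k=0}^jf_k\beta_k-\sum_{k=1}^{j-1}V_k-f_j(1-\Theta_j)e_1 .$$
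In the strip,
$$\dv V^{(j)}=\sum_{k<j}\big[(f_{k+1}-f_k)\theta_k+\chi_k'(W_{k+1}-W_k)\big]=\partial_tu^{(j)}.$$
The function $u^{(j)}$ is Lipschitz and vanishes at $y=0$ and at $y=Y$. The first component of $V^{(j)}$ is extended evenly, so it does not jump across these hyperplanes. Hence the extensions satisfy $\partial_tu^{(j)}=\dv V^{(j)}$ in $\mr^{n+1}$.

The terms of $u$ are uniformly bounded, and in the strip the $k$-th term is supported in $\{y\le2\rho_k\}$. Thus $u^{(j)}\to u$ in $L^2_{\rm loc}(\mr^n)$, uniformly in $t$, and $u$ is continuous in time with values in $L^2_{\rm loc}$. The gradient of $u^{(j)}$ is a partial sum of \eqref{gradu} plus $\chi_{j-1}\nabla W_j$. By Lemma \ref{gradbound}, it converges to \eqref{gradu} in $L^p_{\rm loc}$. Hence \eqref{gradu} is $\nabla u$.

At almost every point, at most two of the fields $f_k\beta_k$ and at most one of the fields $V_k$ are nonzero. Lemmas \ref{gradbound} and \ref{fluxbound} and the doubling of $H^*$ therefore give
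\begin{equation}\label{small}
\big\langle\one_{\{y<\rho_0\}}\big(H(\cdot,|\nabla u|)+H^*(\cdot,|V|)\big)\big\rangle\le J_0\sum_k\mathcal N_k .
\end{equation}
They also show that the series for $V$ converges in $L^1_{\rm loc}$. Since $\langle f_j(1-\Theta_j)\rangle\le5J_0\rho_j\to0$, we get $V^{(j)}\to V$ in $L^1_{\rm loc}$. Consequently $u_t=\dv V$.

In the layer $\Pi_0$ we have $d=0$ and $\nabla u=-\ell_0^{-1}e_1$. By \eqref{lr},
$$V=-5J_0e_1=\mathcal A_0(z,\nabla u)\quad\text{in }\Pi_0,\qquad\big\langle\one_{\Pi_0}H(\cdot,|\nabla u|)\big\rangle=\ell_0^{1-p}=5J_0 .$$
Together with \eqref{small}, this shows that $u$ belongs to the class of Definition \ref{def}. Using \eqref{young} as well, we obtain
$$\big(H(\cdot,|\nabla u|)\big)_\#\ge\frac{5J_0}Y,\qquad\big(H^*(\cdot,|\mathcal A_0(\cdot,\nabla u)-V|)\big)_\#\le\frac{cJ_0}Y\sum_k\mathcal N_k .$$
As $n_0\to\infty$, the periods tend to zero, $J_0/Y\to\infty$ and $\sum_k\mathcal N_k\to0$, while $|u|\le2$. This proves \eqref{goal}, and with it the theorem. \qed

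\end{document}
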